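\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\off}{\operatorname{off}}

\title{Fast tensorial JADE for every value of the tuning parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-TJADE estimator of tensorial independent component analysis is known to be asymptotically equivalent to TJADE if the mixing is orthogonal, eighth moments exist, and $k$ is at least the largest multiplicity of the kurtosis means. We determine its behavior for all $k$, all multiplicities and all invertible mixing matrices, assuming sixth moments. For $k\ge2$ the estimator is always root-$n$ consistent, and we give its limiting distribution. The same holds for $k=1$ outside an explicit family of discrete models, where root-$n$ consistency fails. We find a necessary and sufficient condition for the equivalence to TJADE and, under a mild support condition, the exact range of finite moments of the limit. Finally, a second pass removes the tuning parameter: with $3p-1$ cumulant matrices in a mode of size $p$, the limiting distribution of TJADE under identity mixing is attained under every mixing. The results are new also for vector-valued $k$-JADE.
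\end{abstract}

\section{Tensorial independent component analysis with ties}\label{sec:intro}

Data sets in which each observation is a matrix or a tensor are often modeled by letting a separate linear map act on each mode. For matrices, the independent component model of \citet{virta2017} reads
\begin{equation}\label{eq:model}
X=\mu+\Omega_1Z\Omega_2',
\end{equation}
where $Z\in\R^{p\times q}$ has independent entries with zero means and unit variances, and $\Omega_1,\Omega_2$ are invertible. The task is to estimate $\Omega_1^{-1}$ and $\Omega_2^{-1}$ from an i.i.d.\ sample of size $n$. The case $q=1$ is classical independent component analysis.

Two standard solutions for $q=1$ are FOBI \citep{cardoso1989}, which diagonalizes one matrix of fourth moments, and JADE \citep{cardoso1993}, which jointly diagonalizes $p(p+1)/2$ cumulant matrices. Their tensorial versions, TFOBI and TJADE, are due to \citet{virta2017,virta2018}. To reduce the cost of JADE, \citet{miettinen2013} proposed $k$-JADE, which first rotates the data by FOBI and then keeps only the cumulant matrices whose two indices differ by less than $k$. \citet{virta2021} extended it to $k$-TJADE and, settling a conjecture of \citet{miettinen2015}, proved that $k$-TJADE and TJADE differ by $o_p(n^{-1/2})$. Their Theorem 3 needs eighth moments, orthogonal mixing and $k\ge v$, where $v$ is the largest multiplicity among the row means of the kurtoses of $Z$.

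To our knowledge this is the strongest result available on the method. Its condition on $k$ is restrictive, as $v$ is unknown and equals $p$ for identically distributed sources, in which case nothing is saved. \citet{virta2021} pose the case $k<v$ as an open question. In their simulations some too small values of $k$ fail, whereas others work almost as well as TJADE. They also note that the limiting behavior under non-orthogonal mixing is unknown even for TJADE.

We answer both questions. The starting point is that sample eigenvectors belonging to a multiple eigenvalue have a random limit, as is familiar from \citet{anderson1963} and \citet{eaton1991}. We identify this limit for TFOBI and show that it almost surely avoids the bases in which the retained cumulant matrices fail to separate the sources, with one exception that we describe completely.

Section~\ref{sec:review} recalls the estimators and Section~\ref{sec:main} contains the results. Section~\ref{sec:tensors} covers tensors of higher order, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} concludes. All proofs are in Appendix~\ref{sec:proofs}.

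\section{TJADE and $k$-TJADE}\label{sec:review}

By transposition it suffices to treat the left-hand side of the model, and we take $p\ge2$. Let $\En$ denote the sample mean, $\tilde X=X-\En X$, and $E^{ij}=e_ie_j'$. Matrices carry the Frobenius inner product and norm. The standardized observations are $X^{\rm st}=\hat\Sigma_1^{-1/2}\tilde X\hat\Sigma_2^{-1/2}$, where $\hat\Sigma_1=q^{-1}\En[\tilde X\tilde X']$, $\hat\Sigma_2=p^{-1}\En[\tilde X'\tilde X]$ and the square roots are symmetric. For a centered sample $Y$, put $\hat\Xi=q^{-1}\En[YY']$ and
\begin{align*}
\hat B[Y]&=q^{-1}\En[(YY')^2],\\
\hat C^{ij}[Y]&=q^{-1}\En[(YY')_{ij}YY']-\hat\Xi(q\delta_{ij}I_p+E^{ij}+E^{ji})\hat\Xi .
\end{align*}
A \emph{joint diagonalizer} of symmetric matrices $C_j$ is an orthogonal $V$ that minimizes $\sum_j\|\off(V'C_jV)\|^2$, where $\off$ sets the diagonal to zero.

The TJADE estimator is $\hat\Gamma^{\rm J}=V'\hat\Sigma_1^{-1/2}$, where $V$ is a joint diagonalizer of all $\hat C^{ij}[X^{\rm st}]$. Let the rows of $H$ be orthonormal eigenvectors of $\hat B[X^{\rm st}]$, in decreasing order of the eigenvalues. The $k$-TJADE estimator is $\hat\Gamma^k=V'H\hat\Sigma_1^{-1/2}$, where $V$ is a joint diagonalizer of the $\hat C^{ij}[HX^{\rm st}]$ with $|i-j|<k$. Our results hold for any measurable choices of $H$ and $V$.

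A scalar can be moved between $\Omega_1$ and $\Omega_2$, and we fix it by requiring that $Q=\Omega_2'\Omega_2$ has trace $q$. The estimation errors are
\[
\hat\Lambda^k=\sqrt n(\hat\Gamma^k\Omega_1-I_p),\qquad \hat\Lambda^{\rm J}=\sqrt n(\hat\Gamma^{\rm J}\Omega_1-I_p),
\]
where the signs and the order of the rows of each estimator are chosen to minimize the norm of the error.

Write $\gamma_{sl}=\E z_{sl}^3$, $\kappa_{sl}=\E z_{sl}^4-3$ and $\kappa_s=q^{-1}\sum_l\kappa_{sl}$. The following two assumptions are in force throughout.

\begin{assumption}\label{a:kurt}
At most one of $\kappa_1,\dots,\kappa_p$ is zero.
\end{assumption}

\begin{assumption}\label{a:mom}
The entries of $Z$ have finite sixth moments.
\end{assumption}

The first is the identifiability condition of TJADE itself. The second is what the influence function of TJADE needs in order to have a finite variance, since it contains the products $z_{sl}^3z_{tl}$.

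\section{Limiting behavior for arbitrary $k$}\label{sec:main}

It turns out that a tie between two kurtosis means matters only if both rows have light tails.

\begin{definition}
A row of $Z$ is \emph{light} if all its entries have finite eighth moments, and \emph{heavy} otherwise. The light rows with a common value of $\kappa_s$ form a \emph{class}, and each heavy row forms a class of its own. The size of the largest class is denoted by $v_8$.
\end{definition}

Thus $v_8\le v$, with equality if all eighth moments exist.

The limit is built from the following centered polynomials in $Z$. Let $P=ZZ'$ and, for $s\ne t$,
\begin{gather*}
\Delta=q^{-1}ZQZ'-I_p,\qquad \Theta=I_q-Z'\Omega_1'\Omega_1Z/\tr(\Omega_1'\Omega_1),\\
\xi_{st}=q^{-1}P_{st}-\Delta_{st},\qquad
\psi_{st}=q^{-1}\Big\{(P_{ss}-q-2)P_{st}-\sum_l\gamma_{sl}z_{tl}\Big\}.
\end{gather*}
The influence functions $\eta_{ab,st}$ of the off-diagonal entries of the cumulant matrices are symmetric in $(a,b)$ and in $(s,t)$. For distinct $s,t,m,m'$ they are
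\begin{equation}\label{eq:eta}
\begin{aligned}
\eta_{ss,st}&=\psi_{st}-q\xi_{st}-\kappa_s\Delta_{st}/2,\\
\eta_{st,st}&=q^{-1}(P_{st}^2-P_{ss}-P_{tt}+q),\\
\eta_{mm,st}&=q^{-1}(P_{mm}-q)P_{st}-q\xi_{st},\\
\eta_{sm,st}&=q^{-1}(P_{sm}P_{st}-P_{mt}),\\
\eta_{mm',st}&=q^{-1}P_{mm'}P_{st}.
\end{aligned}
\end{equation}
Those of the TFOBI matrix are, up to a multiple of the identity,
\begin{equation}\label{eq:g}
\begin{aligned}
g_{st}&=q^{-1}\Big\{(P^2)_{st}-\sum_l(\gamma_{sl}z_{tl}+\gamma_{tl}z_{sl})\Big\}
-\Big(2q+p+2+\frac{\kappa_s+\kappa_t}2\Big)\Delta_{st},\\
g_{ss}&=q^{-1}\Big\{(P^2)_{ss}-4\sum_l\gamma_{sl}z_{sl}+2\sum_l\kappa_{sl}\Theta_{ll}\Big\}\\
&\qquad-(q+p+1+\kappa_s)-(2q+p+2+2\kappa_s)\Delta_{ss}.
\end{aligned}
\end{equation}

For centered square-integrable $f=f(Z)$, let $\GG f$ be jointly normal variables with zero means and the same covariances as the $f$. Put
\[
D=(\GG\Delta_{st})_{s,t},\qquad N^{st}=(\GG\eta_{ab,st})_{a,b},\qquad G_\cI=(\GG g_{st})_{s,t\in\cI},
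\]
where $\cI$ is a class; for a heavy row we set $G_\cI=0$. We show below that the eigenvalues of $G_\cI$ are almost surely simple. Let $\bar h_1,\dots,\bar h_{|\cI|}$ be its unit eigenvectors, in decreasing order of the eigenvalues and extended by zeros to $\R^p$. Let $\Pi_k$ be the random orthogonal projection of $\R^{p\times p}$ onto the span of the matrices $\bar h_i\bar h_j'$ with $|i-j|<k$, collected over all classes. Finally, put $L^{st}=\kappa_sE^{ss}-\kappa_tE^{tt}$.

\begin{definition}
A class $\{s,t\}$ with exactly two members is a \emph{degenerate pair} if $g_{ss}=g_{tt}$ almost surely.
\end{definition}

Degenerate pairs are rare. By Lemma~\ref{lem:directions}, they occur only if $q=1$ or $p=2$, and only if every entry in the two rows takes at most four values.

\begin{theorem}\label{th:limit}
Let $\Omega_1,\Omega_2$ be any invertible matrices.
\begin{itemize}
\item[(i)] If $k\ge2$, or if $k=1$ and there is no degenerate pair, then $\Pi_kL^{st}\neq0$ almost surely for all $s\ne t$, and $(\hat\Lambda^k,\hat\Lambda^{\rm J})\rightsquigarrow(\Lambda^k,\Lambda^{\rm J})$. Here
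\begin{equation}\label{eq:limit}
\Lambda^k_{ss}=-\frac{D_{ss}}2,\qquad
\Lambda^k_{st}=\frac{\langle\Pi_kL^{st},N^{st}\rangle}{\|\Pi_kL^{st}\|^2}-\frac{D_{st}}2\quad(s\ne t),
\end{equation}
and $\Lambda^{\rm J}$ is given by the same formulas with $\Pi_k$ replaced by the identity.
\item[(ii)] If $k=1$ and there is a degenerate pair, then $\hat\Lambda^k$ is not bounded in probability.
\end{itemize}
\end{theorem}

In particular, $2$-TJADE is root-$n$ consistent whatever the multiplicities are. The theorem also gives the normal limit of TJADE under arbitrary mixing,
\[
\Lambda^{\rm J}_{st}=\frac{\GG\{\kappa_s\psi_{st}-\kappa_t\psi_{ts}-q(\kappa_s-\kappa_t)\xi_{st}-\kappa_s^2\Delta_{st}\}}{\kappa_s^2+\kappa_t^2}.
\]
Under orthogonal mixing $\xi_{st}=0$, which is the case treated by \citet{virta2018}.

The next theorem gives the exact range of validity of the conclusion of \citet[Theorem 3]{virta2021}.

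\begin{theorem}\label{th:iff}
For any invertible $\Omega_1,\Omega_2$, we have $\hat\Lambda^k=\hat\Lambda^{\rm J}+o_p(1)$ if and only if $k\ge v_8$.
\end{theorem}

Hence the condition $k\ge v$ is necessary when eighth moments exist, but can be weakened when they do not. The reason is that a heavy row makes its diagonal entry in the TFOBI matrix fluctuate on a larger scale than $n^{-1/2}$, the scale of the off-diagonal entries. This breaks the tie in the correct coordinate system.

For $k<v_8$ the denominator in \eqref{eq:limit} can be close to zero. The following result measures the consequences.

\begin{theorem}\label{th:moments}
Assume that each row of $Z$ has an entry taking at least five values. Let $k<v_8$, and let $\nu$ be the smallest class size that exceeds $k$. Then, for $a>0$,
\[
\E\|\Lambda^k\|^a<\infty\quad\text{if and only if}\quad a<\nu+k-2 .
\]
\end{theorem}

So in this setting the limit is not normal. Its variance is always finite for $k\ge2$, whereas for $k=1$ the variance is finite exactly when no class has size two or three.

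The loss caused by a small $k$ can be recovered by repeating the diagonalization in the estimated coordinate system. This idea underlies the SHIBBS algorithm of \citet{cardoso1999} and the plug-in step of \citet{kuleshov2015}, who start from random projections. Theorem~\ref{th:limit} provides a starting point that needs no randomization, and standardizing anew removes the effect of the mixing matrices.

\begin{definition}
Let $\hat\Gamma_1,\hat\Gamma_2$ be the left and right $2$-TJADE estimators and $X^*=\hat\Gamma_1X\hat\Gamma_2'$. The \emph{two-pass estimator} is $\hat\Gamma^*=V'(\hat\Sigma_1^*)^{-1/2}\hat\Gamma_1$, where $\hat\Sigma_1^*$ is the left covariance matrix of $X^*$ and $V$ is a joint diagonalizer of $\hat C^{ii}[(X^*)^{\rm st}]$, $i=1,\dots,p$.
\end{definition}

\begin{theorem}\label{th:twopass}
Let Assumption~\ref{a:kurt} hold in every mode, and let $\hat\Gamma^{\rm J}_Z$ be the TJADE estimator computed from the unobserved sources $Z_1,\dots,Z_n$. For any invertible $\Omega_1,\Omega_2$ there are scalars $\hat c>0$ such that, up to the signs and the order of the rows,
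\[
\sqrt n(\hat c\,\hat\Gamma^*\Omega_1-I_p)=\sqrt n(\hat\Gamma_Z^{\rm J}-I_p)+o_p(1).
\]
\end{theorem}

The scalar reflects the joint scaling that the model leaves unidentified. The two passes use $(2p-1)+p$ distinct cumulant matrices, compared with the $p(p+1)/2$ of TJADE, and no knowledge of the multiplicities is needed.

\section{A note on tensors of higher order}\label{sec:tensors}

For a tensor of order $r>2$, flattening along the mode of interest gives model \eqref{eq:model}, with $\Omega_2$ the Kronecker product of the other mixing matrices \citep[Section 4]{virta2021}. The matrix $\hat\Sigma_2$ is then replaced by the Kronecker product of the covariance matrices of the other modes. This changes only $\Theta$, the influence function of the matrix $\hat T$ in \eqref{eq:R} below. The proofs use nothing about $\Theta$ except that its entries are centered polynomials of degree at most two. All four theorems therefore hold in each mode of a tensor of any order, with faces in place of rows. In the two-pass estimator, the first pass is applied to every mode.

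\section{Examples}\label{sec:examples}

\subsection{Tied pairs and triples}

If $k=1$ and $\{s,t\}$ is a non-degenerate class with kurtosis mean $\kappa$, then \eqref{eq:limit} reduces to
\begin{equation}\label{eq:pair}
\Lambda^1_{st}-\Lambda^{\rm J}_{st}=\frac{2\,G_{st}\,N^{st}_{st}}{\kappa\,(G_{ss}-G_{tt})},\qquad G=G_{\{s,t\}}.
\end{equation}
The normal variable in the denominator is the source of the infinite mean in Theorem~\ref{th:moments}.

In the first simulation setting of \citet{virta2021}, both modes have a class of size two. With $k=1$ in either mode the estimator is thus root-$n$ consistent, but $\E\|\hat\Lambda^1\|^2\to\infty$ by Fatou's lemma. This agrees with the failure of the averaged squared errors to converge that is reported there. After vectorization the largest classes have size three, so the limit of $2$-JADE has finite moments of all orders below three. This agrees with its good reported performance, although by Theorem~\ref{th:iff} it is not equivalent to JADE.

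\subsection{Identically distributed sources}

Let all entries of $Z$ have the same standardized $t$-distribution, so that $v=p$. With nine degrees of freedom $v_8=p$, and no $k<p$ gives equivalence to TJADE. With seven degrees of freedom $v_8=1$, and already $1$-TJADE is equivalent to TJADE.

For a discrete example, let $q=1$ and let the sources be uniform on $\{-1,1\}$. If $p=2$ they form a degenerate pair, and $1$-JADE is not root-$n$ consistent. If $p\ge3$ it is.

\section{Discussion}\label{sec:discussion}

The theorems determine exactly when $k$-TJADE is root-$n$ consistent and exactly when it is equivalent to TJADE. They suggest replacing the choice of $k$ by $k=2$ followed by a second pass.

As in the earlier work, our results concern global minimizers of the diagonalization criterion, for a fixed dimension and a fixed distribution. We have not studied the convergence of Jacobi algorithms, kurtosis differences that shrink with $n$, or finite-sample performance.

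\appendix

\section{Proofs}\label{sec:proofs}

We first remove the mixing matrices. Let
\begin{equation}\label{eq:R}
\hat S=q^{-1}\En[\tilde ZQ\tilde Z'],\qquad
\hat T=\tau^{-2}\Omega_2'\hat\Sigma_2^{-1}\Omega_2,\qquad
R=\hat S^{-1/2}\tilde Z\hat T\tilde Z'\hat S^{-1/2},
\end{equation}
where the constant $\tau$ is chosen so that $\hat T\to_{\mathbb P}I_q$. Then $\hat S=I_p+\En\Delta+o_p(n^{-1/2})$ and $\hat T=I_q+\En\Theta+o_p(n^{-1/2})$. As $\hat\Sigma_1=\Omega_1\hat S\Omega_1'$, the matrix $\hat U=\hat\Sigma_1^{-1/2}\Omega_1\hat S^{1/2}$ is orthogonal, and $X^{\rm st}(X^{\rm st})'=\tau^2\hat UR\hat U'$.

From now on, $\hat\Xi$, $\hat B$ and $\hat C^{ab}$ are computed with $R$ in place of $YY'$. Put $\hat C(M)=\sum_{a,b}M_{ab}\hat C^{ab}$ and $\hat N^{st}=(\hat C^{ab}_{st})_{a,b}$. If $O$ is orthogonal with rows $h_i'$, then replacing $R$ by $ORO'$ turns $\hat C^{ij}$ into $O\hat C(h_ih_j')O'$; compare \citet[Lemma 2]{virta2021}. Consequently,
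\begin{equation}\label{eq:reduction}
\hat\Gamma^k\Omega_1=\hat W'\hat S^{-1/2},
\end{equation}
where $\hat W$ is a joint diagonalizer of the $\hat C(h_ih_j')$, $|i-j|<k$, and $h_1,\dots,h_p$ are the ordered eigenvectors of $\hat B$. The same representation holds for TJADE, with the rows of $\hat U$ as the $h_i$ and with all pairs $(i,j)$. Let $\hat\Pi$ be the orthogonal projection onto the span of the matrices $h_ih_j'$ in use.

We need five lemmas. A symbol $\delta$ with several indices equals one if they all coincide, and zero otherwise.

\begin{lemma}\label{lem:linear}
For all indices,
\begin{align*}
\hat C^{ab}_{cd}&=\kappa_a\delta_{abcd}+\En\eta_{ab,cd}+o_p(n^{-1/2}),\\
\hat B_{cd}&=(q+p+1+\kappa_c+\hat\lambda)\delta_{cd}+\En g_{cd}+o_p(n^{-1/2}).
\end{align*}
Here $\hat\lambda=O_p(n^{-1/2})$, and $\eta_{ab,cd}$ is centered, differs from $q^{-1}P_{ab}P_{cd}$ by a polynomial of degree at most two, and is given by \eqref{eq:eta} for $c\ne d$. All the $\eta_{ab,cd}$ and $g_{cd}$ are square-integrable, except for $\eta_{ss,ss}$ and $g_{ss}$ when row $s$ is heavy.
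\end{lemma}

\begin{proof}
Let $\hat F_{ab,cd}=q^{-1}\En[R_{ab}R_{cd}]$, with population value
\[
F_{ab,cd}=q\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}+\kappa_a\delta_{abcd}.
\]
This statistic is a polynomial in $(\En Z,\hat S^{-1/2},\hat T)$ whose coefficients are sample moments of order at most four. The coefficients obey the law of large numbers, and the argument is within $O_p(n^{-1/2})$ of $(0,I_p,I_q)$. By Taylor expansion, $\hat F_{ab,cd}$ equals, up to $o_p(n^{-1/2})$, the sample mean of
\begin{align*}
&q^{-1}P_{ab}P_{cd}
-q^{-1}\sum_l(\delta_{bcd}\gamma_{bl}z_{al}+\delta_{acd}\gamma_{al}z_{bl}+\delta_{abd}\gamma_{dl}z_{cl}+\delta_{abc}\gamma_{cl}z_{dl})\\
&\quad-\frac12\sum_m(\Delta_{am}F_{mb,cd}+\Delta_{bm}F_{am,cd}+\Delta_{cm}F_{ab,md}+\Delta_{dm}F_{ab,cm})\\
&\quad+2q^{-1}\Big\{(q\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\tr\Theta+\delta_{abcd}\sum_l\kappa_{al}\Theta_{ll}\Big\}.
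\end{align*}
The three corrections come from $\En Z$, $\hat S$ and $\hat T$, respectively. In the same way, $\hat\Xi=\En[q^{-1}P-\Delta+q^{-1}(\tr\Theta)I_p]+o_p(n^{-1/2})$. Substituting these into
\[
\hat C^{ab}_{cd}=\hat F_{ab,cd}-q\delta_{ab}(\hat\Xi^2)_{cd}-\hat\Xi_{ac}\hat\Xi_{bd}-\hat\Xi_{ad}\hat\Xi_{bc},\qquad
\hat B_{cd}=\sum_m\hat F_{cm,md}
\]
gives \eqref{eq:eta} and \eqref{eq:g}, with $\hat\lambda=\En[2q^{-1}(q+p+1)\tr\Theta-\tr\Delta]$. By independence and Assumption~\ref{a:mom}, every monomial of degree at most four other than $z_{sl}^4$ is square-integrable. The monomial $z_{sl}^4$ occurs only in $\eta_{ss,ss}$ and $g_{ss}$.
\end{proof}

The support of a normal vector $(\GG f_1,\dots,\GG f_j)$ is the linear space of the points $(\E[f_1f],\dots,\E[f_jf])$, $f\in L^2$. We call such a point \emph{generated by} $f$. We use two standard facts: a polynomial that is non-zero at one point of the support is almost surely non-zero, and every neighborhood of a point of the support has positive probability.

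For $s\ne t$, define
\[
\zeta_{st}=z_{s1}z_{s2}z_{t1}z_{t2}\ \ \text{if }q\ge2,\qquad \zeta_{st}=u_su_t\ \ \text{if }q=1,
\]
where $u_s=z_s^2-1-\gamma_sz_s$. The number $\omega_{st}=q^{-1}\E[P_{st}^2\zeta_{st}]$ equals $2/q$ or $\E u_s^2\,\E u_t^2$, respectively. It is positive unless $q=1$ and one of $z_s,z_t$ is two-valued. We call a variable uniform on $\{-1,1\}$ a \emph{sign}. Signs are the only standardized variables with excess kurtosis $-2$, the smallest possible value.

\begin{lemma}\label{lem:directions}
Let $\cI$ be a class with $|\cI|\ge2$ and kurtosis mean $\kappa$, and let $s,t\in\cI$ be distinct. Note that $\kappa\ne0$ by Assumption~\ref{a:kurt}.
\begin{itemize}
\item[(a)] The functions $g_{st}$ and $\eta_{ab,st}$ are orthogonal to every $f\in L^2$ that does not depend on row $s$, and likewise for row $t$.
\item[(b)] $P_{st}$ generates $G_{st}=\kappa$, zeros in the other entries of $G_\cI$ above the diagonal, and $N^{st}=\frac\kappa2(E^{ss}+E^{tt})+c(E^{st}+E^{ts})$ for some $c\in\R$.
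\item[(c)] A monomial of degree at most four is orthogonal to $\zeta_{st}$ unless it has degree two in each of the rows $s,t$. Thus $\zeta_{st}$ generates $G_\cI=\omega_{st}(E^{ss}+E^{tt})$, $N^{st}=\omega_{st}(E^{st}+E^{ts})$ and $D=0$.
\item[(d)] If an entry of row $s$ takes at least five values, some $\chi_s\in L^2$ generates $G_\cI=E^{ss}$, $N^{st}=0$ and $D=0$.
\item[(e)] If $q=1$, then $g_{ss}=g_0+\phi_s+(z_s^2-1)\sum_{m\ne s}(z_m^2-1)$, where $g_0$ is common to the class and
\[
\phi_s=z_s^4-2(\kappa+3)z_s^2-4\gamma_sz_s+\kappa+3 .
\]
If $z_s$ is two-valued, then $\phi_s=-\gamma_s(\kappa+6)z_s$.
\item[(f)] If $\cI=\{s,t\}$ is degenerate, then all entries of the two rows take at most four values, $q=1$ or $p=2$, and no other row has kurtosis mean $\kappa$. Moreover, either $\omega_{st}>0$, or $q=1$ and $z_s,z_t$ are signs.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Integrating out row $s$ sends $P_{st}$ and $\Delta_{st}$ to $0$, $P_{ss}P_{st}$ to $\sum_l\gamma_{sl}z_{tl}$, $P_{sm}P_{st}$ to $P_{mt}$, and $P_{st}^2$ to $P_{tt}$. It therefore annihilates \eqref{eq:eta} and $g_{st}$. The same holds for row $t$.

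(b) We have $\E[P_{st}^2]=q$, $\E[P_{ss}P_{st}^2]=q(\kappa+q+2)$, $\E[P_{sm}P_{mt}P_{st}]=q$ and $\E[\Delta_{st}P_{st}]=q^{-1}\tr Q=1$. Hence
\[
\E[g_{st}P_{st}]=2(\kappa+q+2)+(p-2)-(2q+p+2+\kappa)=\kappa .
\]
Also $\E[\psi_{st}P_{st}]=\kappa$ and $\E[\xi_{st}P_{st}]=0$, which gives $N^{st}_{ss}=N^{st}_{tt}=\kappa/2$. The other entries of $G_\cI$ above the diagonal vanish by (a). The entries of $N^{st}$ that involve a third row vanish on integrating out that row.

(c) For $q\ge2$ the monomial must contain all four factors of $\zeta_{st}$. For $q=1$, use that $u_s$ is orthogonal to $1$ and $z_s$. In \eqref{eq:eta} and \eqref{eq:g}, only $P_{st}^2$ contains monomials of the required type.

(d) Take a multiple of the residual of $z_{sl}^4$ after projection onto $1,z_{sl},z_{sl}^2,z_{sl}^3$. It is non-zero, and it is orthogonal to every other monomial of degree at most four.

(e) This is a rearrangement of \eqref{eq:g}. For a two-valued variable, $z_s^2=1+\gamma_sz_s$ and $\kappa+3=1+\gamma_s^2$.

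(f) The first claim follows from (d). If $q\ge2$ and there is a third row $m$, the argument for (c) gives $\E[(g_{ss}-g_{tt})\zeta_{sm}]=2/q$, a contradiction. If $q=1$, conditional expectations in (e) show that degeneracy means
\[
\phi_s=\phi_t=0,\qquad (z_s^2-1)(z_m^2-1)=(z_t^2-1)(z_m^2-1)=0\quad(m\notin\cI).
\]
So either $z_s,z_t$ are signs or all other components are. In both cases another component with excess kurtosis $\kappa$ would be a sign, hence light, and would belong to $\cI$. Finally, a two-valued component with $\phi_s=0$ is a sign by (e), and then so is the other member of the class.
\end{proof}

\begin{lemma}\label{lem:generic}
Almost surely, each $G_\cI$ has simple eigenvalues. Under the conditions of Theorem~\ref{th:limit}(i), almost surely $\Pi_kL^{st}\ne0$ for all $s\ne t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:directions}(b), the support of $G=G_\cI$ contains matrices with arbitrarily prescribed off-diagonal entries. A symmetric tridiagonal matrix with non-zero subdiagonal entries has simple eigenvalues, whatever its diagonal is. So the discriminant of $G$ is almost surely non-zero.

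If $s,t$ lie in different classes, $\Pi_kE^{ss}$ and $\Pi_kE^{tt}$ are orthogonal, and $\|\Pi_kE^{ss}\|^2\ge\sum_i\bar h_{is}^4\ge1/p$. Thus
\begin{equation}\label{eq:cross}
\|\Pi_kL^{st}\|^2\ge(\kappa_s^2+\kappa_t^2)/p>0.
\end{equation}
If $s,t\in\cI$ and $|\cI|\le k$, then $\Pi_kL^{st}=L^{st}\ne0$.

Now let $s,t\in\cI$ with $|\cI|>k$. If $\Pi_kL^{st}=0$, then $\bar h_{is}^2=\bar h_{it}^2$ for all $i$, and so
\begin{equation}\label{eq:cospectral}
G_{ss}=G_{tt}\quad\text{and}\quad(G^2)_{ss}=(G^2)_{tt}.
\end{equation}
If $|\cI|=2$, then $k=1$, the pair is not degenerate, and the first equality has probability zero. If $|\cI|\ge3$, take $m\in\cI\setminus\{s,t\}$. At the point generated by $P_{sm}$, either $G_{ss}\ne G_{tt}$ or $(G^2)_{ss}-(G^2)_{tt}=\kappa^2$. So \eqref{eq:cospectral} has probability zero in this case too.
\end{proof}

\begin{lemma}\label{lem:eigen}
With probability tending to one, the eigenvectors $h_i$ of $\hat B$ can be allocated to the classes so that $\cI$ receives $|\cI|$ consecutive ones. Up to signs, these converge in distribution to $\bar h_1,\dots,\bar h_{|\cI|}$. The convergence is joint over the classes and with the variables $\sqrt n\hat N^{st}\rightsquigarrow N^{st}$ and $\sqrt n(\hat S-I_p)\rightsquigarrow D$. In particular, $\hat\Pi E^{ss}\rightsquigarrow\Pi_kE^{ss}$ jointly with them.
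\end{lemma}

\begin{proof}
Let $\hat M$ be diagonal, with $\hat M_{ss}=q+p+1+\kappa_s+\hat\lambda$ for light rows and $\hat M_{ss}=\hat B_{ss}$ for heavy rows. By Lemma~\ref{lem:linear}, $\hat G=\sqrt n(\hat B-\hat M)$ is $O_p(1)$, and its diagonal blocks $\hat G_\cI$ converge to the $G_\cI$ jointly with the other variables.

We claim that $\sqrt n|\hat M_{ss}-\hat M_{tt}|\to_{\mathbb P}\infty$ if $s,t$ lie in different classes. This is clear if $\kappa_s\ne\kappa_t$. Otherwise one of the two rows is heavy and
\[
\sqrt n(\hat M_{ss}-\hat M_{tt})=\sqrt n\,\En Y+O_p(1),\qquad Y=q^{-1}\sum_l(z_{sl}^4-z_{tl}^4).
\]
The variable $Y$ has infinite variance, as its summands are independent. Let $\varphi$ be its characteristic function. Fatou's lemma, applied to the symmetrization of $Y$, gives $(1-|\varphi(u)|^2)/u^2\to\infty$ as $u\to0$. Hence $|\varphi(u/\sqrt n)|^n\to0$ for $u\ne0$. The concentration inequality of \citet{esseen1968} states that, with an absolute constant $C$ and for every $x>0$,
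\[
\mathbb P(|\sqrt n\,\En Y|\le x)\le Cx\int_{|u|\le1/x}|\varphi(u/\sqrt n)|^n\,du .
\]
The right-hand side tends to zero by dominated convergence, which proves the claim.

By Weyl's inequality, the ordered eigenvalues of $\sqrt n\hat B$ are within $\|\hat G\|$ of those of $\sqrt n\hat M$. This gives the allocation. If $h$ is allocated to $\cI$ and has eigenvalue $\lambda$, then $\sqrt n(\lambda I_p-\hat M)h=\hat Gh$, so the coordinates of $h$ outside $\cI$ are $o_p(1)$. Let the columns of $H_\cI$ be the restrictions of these eigenvectors to $\cI$. Up to $o_p(1)$, the matrix $H_\cI$ is orthogonal and $H_\cI'\hat G_\cI H_\cI$ is diagonal with decreasing entries. In any subsequential limit in distribution, $H_\cI$ therefore consists of the ordered eigenvectors of $G_\cI$, which are unique up to signs by Lemma~\ref{lem:generic}. The last claim follows from $\hat\Pi E^{ss}=\sum_{|i-j|<k}h_{is}h_{js}h_ih_j'$.
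\end{proof}

The expansion in the last lemma is the perturbation formula of \citet{cardoso1994}. We include a proof because we need it uniformly in the matrices.

\begin{lemma}\label{lem:jd}
Let $W$ be a joint diagonalizer of finitely many symmetric matrices $C_j$, and put $A_j=W'C_jW$. For $s\ne t$, the numbers $\alpha_j=(A_j)_{ss}-(A_j)_{tt}$ and $\beta_j=(A_j)_{st}$ satisfy
\begin{equation}\label{eq:givens}
\sum_j\alpha_j\beta_j=0,\qquad\sum_j\alpha_j^2\ge4\sum_j\beta_j^2 .
\end{equation}
Write $d_{js}=(C_j)_{ss}$. Suppose that $\|C_j\|\le c^{-1}$, $\|\off C_j\|\le\varepsilon$ and $\sum_j(d_{js}-d_{jt})^2\ge c$ for all $s\ne t$. Then, up to the signs and the order of the columns, $W=I_p+K+O(\varepsilon^2)$, where $K$ is skew-symmetric and
\[
K_{st}=-\frac{\sum_j(d_{js}-d_{jt})(C_j)_{st}}{\sum_j(d_{js}-d_{jt})^2}.
\]
The implied constant depends only on $c$, $p$ and the number of matrices.
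\end{lemma}

\begin{proof}
A rotation by $\theta$ in the $(s,t)$-plane changes the criterion only through $\beta_j$, which becomes $\beta_j\cos2\theta-\frac12\alpha_j\sin2\theta$. Stationarity at $\theta=0$ and comparison with $\theta=\pi/4$ give \eqref{eq:givens}.

Comparison with the identity matrix shows that $\|\off A_j\|=O(\varepsilon)$. For each column $w$ of $W$ there are thus numbers $\mu_j$ with
\[
\sum_sw_s^2\sum_j(d_{js}-\mu_j)^2=O(\varepsilon^2).
\]
The inner sum is at least $c/4$ for all but at most one $s$. So $W$ is within $O(\varepsilon)$ of a signed permutation matrix, which we take to be $I_p$. Then $W=I_p+K+O(\varepsilon^2)$ for a skew-symmetric $K=O(\varepsilon)$, and
\begin{equation}\label{eq:ab}
\alpha_j=d_{js}-d_{jt}+O(\varepsilon^2),\qquad\beta_j=(C_j)_{st}+(d_{js}-d_{jt})K_{st}+O(\varepsilon^2).
\end{equation}
The first relation in \eqref{eq:givens} now determines $K_{st}$ up to $O(\varepsilon^2)$.
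\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}(i)]
By Lemma~\ref{lem:linear}, the matrix $\hat C(h_ih_j')$ has off-diagonal entries $\langle h_ih_j',\hat N^{st}\rangle=O_p(n^{-1/2})$. The difference of its diagonal entries $s$ and $t$ is $\langle h_ih_j',L^{st}\rangle+o_p(1)$. As the matrices $h_ih_j'$ are orthonormal, the squares of these differences sum to $\|\hat\Pi L^{st}\|^2+o_p(1)$. By Lemmas~\ref{lem:generic} and~\ref{lem:eigen}, this is bounded away from zero in probability. Lemma~\ref{lem:jd} and \eqref{eq:reduction} then give
\begin{equation}\label{eq:expansion}
\hat\Lambda^k_{st}=\frac{\langle\hat\Pi L^{st},\sqrt n\hat N^{st}\rangle}{\|\hat\Pi L^{st}\|^2}-\frac{\sqrt n}2\hat S_{st}+o_p(1),\qquad
\hat\Lambda^k_{ss}=-\frac{\sqrt n}2(\hat S_{ss}-1)+o_p(1).
\end{equation}
For TJADE the same holds with $\hat\Pi$ equal to the identity. The result follows from Lemma~\ref{lem:eigen} and the continuous mapping theorem.
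\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}(ii)]
Let $\cI=\{s,t\}$ be degenerate and suppose that $\hat\Lambda^1=O_p(1)$. Then $\hat W=I_p+O_p(n^{-1/2})$. We derive a contradiction from \eqref{eq:givens}, applied to $C_i=\hat C(h_ih_i')$. Below, $C$ denotes non-random constants.

Let $h_+,h_-$ be the eigenvectors allocated to $\cI$. By Lemma~\ref{lem:directions}(f), their eigenvalues stay at a fixed distance from the others. Hence the coordinates of $h_\pm$ outside $\cI$, and those of the other $h_i$ inside $\cI$, are $O_p(n^{-1/2})$. Since $G_{ss}=G_{tt}$ and $G_{st}\ne0$ almost surely, we may choose the signs and labels so that $h_\pm=(e_s\pm e_t)/\sqrt2+o_p(1)$.

Put $\hat J=(\hat C^{ab}_{ss}-\hat C^{ab}_{tt})_{a,b}$. Its entries are $O_p(n^{-1/2})$, except for $\hat J_{ss}=\kappa+o_p(1)$ and $\hat J_{tt}=-\kappa+o_p(1)$. So $h_i'\hat Jh_i=o_p(1)$ for all $i$. The expansion \eqref{eq:ab} needs only that $W=I_p+O(\varepsilon)$, and it gives
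\begin{equation}\label{eq:ab2}
\alpha_i=h_i'\hat Jh_i+O_p(n^{-1}),\qquad\beta_i=h_i'\hat N^{st}h_i+o_p(n^{-1/2}).
\end{equation}

\medskip\noindent\textbf{Case 1:} $\omega_{st}>0$. Let $\alpha=\alpha_+-\alpha_-$ and $\beta=\beta_+-\beta_-$. Collect $\alpha_++\alpha_-$, $\beta_++\beta_-$ and all the remaining $\alpha_i,\beta_i$ in a vector $r$. By \eqref{eq:givens},
\[
|\alpha\beta|\le\|r\|^2,\qquad 4\beta^2\le\alpha^2+2\|r\|^2 .
\]
Hence $4\beta^4\le\|r\|^4+2\|r\|^2\beta^2$, and so $|\beta|\le\|r\|$. By \eqref{eq:ab2},
\[
\beta=2\hat N^{st}_{st}+o_p(n^{-1/2}),\qquad\|r\|\le C\|\hat\rho\|+o_p(n^{-1/2}),
\]
where $\hat\rho$ consists of $\hat J_{ss}+\hat J_{tt}$, $\hat N^{st}_{ss}+\hat N^{st}_{tt}$, and the $\hat J_{ab},\hat N^{st}_{ab}$ with $a,b\notin\cI$.

By Lemma~\ref{lem:linear}, $\sqrt n\hat\rho$ has a centered normal limit $\rho$, jointly with $N^{st}_{st}$. It follows that $2|N^{st}_{st}|\le C\|\rho\|$ almost surely, and thus on the whole support. The quartic parts of the influence functions of $\hat\rho$ are multiples of
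\[
P_{ss}^2-P_{tt}^2,\qquad(P_{ss}+P_{tt})P_{st},\qquad P_{ab}(P_{ss}-P_{tt}),\qquad P_{ab}P_{st}.
\]
By Lemma~\ref{lem:directions}(c), $\zeta_{st}$ therefore generates $\rho=0$ and $N^{st}_{st}=\omega_{st}>0$. This is a contradiction.

\medskip\noindent\textbf{Case 2:} $q=1$ and $z_s,z_t$ are signs. The scalar $\hat T$ multiplies all the matrices by the same factor and can be dropped. Then $R=yy'$ with $\En[yy']=I_p$, the array $\hat C^{ab}_{cd}$ is symmetric in all four indices, and $\hat C(I_p)=\hat B-(p+2)I_p$.

Let $x_s,x_t$ be $z_s,z_t$ standardized individually by their sample means and variances. Rotating $y$ by an orthogonal matrix $I_p+O_p(n^{-1/2})$ preserves \eqref{eq:ab2}, the bounds preceding it, and the limit of $\sqrt n\hat B_{st}$. We may therefore assume that $(y_s,y_t)$ is the symmetric standardization of $(x_s,x_t)$, and that the rest of $y$ is the symmetric standardization of the residuals of the other components on $(x_s,x_t)$.

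As $x_s$ is two-valued, $x_s^2=1+\hat\gamma_sx_s$, where the sample skewness $\hat\gamma_s$ is $O_p(n^{-1/2})$. With $\hat r=\En[x_sx_t]$, we obtain the exact identity
\begin{equation}\label{eq:signs}
y_s^2-y_t^2=(1-\hat r^2)^{-1/2}(\hat\gamma_sx_s-\hat\gamma_tx_t).
\end{equation}
Moreover, $\En[x_syy']$ and $\En[x_tyy']$ are $O_p(n^{-1/2})$, because their population values vanish. Hence
\[
\hat J=\hat C(E^{ss}-E^{tt})=-2(E^{ss}-E^{tt})+O_p(n^{-1}).
\]
Thus $\alpha_i=-2(h_{is}^2-h_{it}^2)+O_p(n^{-1})$, which is $O_p(n^{-1})$ for $i\ne\pm$.

Now let $\hat\rho$ consist of $\hat\gamma_s$, $\hat\gamma_t$, $\En[x_s\|y\|^2]$, $\En[x_t\|y\|^2]$, and the $\hat B_{sm},\hat B_{tm}$ with $m\notin\cI$. Rows $s$ and $t$ of the eigenequation for $h=h_\pm$ give
\[
\hat B_{st}(h_s^2-h_t^2)=(\hat B_{ss}-\hat B_{tt})h_sh_t+\sum_{m\notin\cI}h_m(\hat B_{sm}h_t-\hat B_{tm}h_s).
\]
With probability tending to one, $|\hat B_{ss}-\hat B_{tt}|\le C\|\hat\rho\|^2$ by \eqref{eq:signs}, and $|h_m|\le C\|\hat\rho\|$ by the eigenvalue gap. Therefore $|\hat B_{st}\alpha_i|\le C\|\hat\rho\|^2+o_p(n^{-1})$ for every $i$.

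On the other hand, $\sum_i\beta_i=\hat B_{st}+o_p(n^{-1/2})$. So \eqref{eq:givens} and the Cauchy--Schwarz inequality give $4\hat B_{st}^2/p\le\sum_i\alpha_i^2+o_p(n^{-1})$. Multiplying by $\hat B_{st}^2$, we obtain
\[
\hat B_{st}^4\le C\|\hat\rho\|^4+o_p(n^{-2}).
\]
The expansion used in Lemma~\ref{lem:linear} shows that $\sqrt n(\hat B_{st},\hat\rho)$ has a centered normal limit $(G_{st},\rho)$. Thus $G_{st}^4\le C\|\rho\|^4$ almost surely. Changing the signs of both $z_s$ and $z_t$ preserves the distribution of the sample and the value of $\hat B_{st}$, and turns $\hat\rho$ into $-\hat\rho$. So $G_{st}$ and $\rho$ are uncorrelated, hence independent. As $G_{st}$ has positive variance, this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
If $k\ge v_8$, then Theorem~\ref{th:limit}(i) applies and $\Pi_kL^{st}=L^{st}$ for all $s\ne t$. Hence $\Lambda^k=\Lambda^{\rm J}$, and the joint convergence gives the equivalence.

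Let $k<v_8$. If $k=1$ and there is a degenerate pair, the equivalence fails by Theorem~\ref{th:limit}(ii), since $\hat\Lambda^{\rm J}=O_p(1)$ by \eqref{eq:expansion}. Otherwise we must show that $\Lambda^k\ne\Lambda^{\rm J}$ with positive probability. Fix a class $\cI$ of size $\nu>k$ and write $G=G_\cI$.

Suppose first that $\cI=\{s,t\}$, so that $k=1$. On this block $\Pi_1$ projects onto the span of $I_2$ and $G$. With $a=(G_{ss}-G_{tt})/2$ and $b=G_{st}$, we get
\[
\Pi_1L^{st}=\frac{\kappa a}{a^2+b^2}\begin{pmatrix}a&b\\b&-a\end{pmatrix},
\]
which yields \eqref{eq:pair}. The function $\eta_{st,st}$ is non-zero if $q\ge2$, by Lemma~\ref{lem:directions}(c). If $q=1$, it equals $(z_s^2-1)(z_t^2-1)$. This vanishes only if one of the components is a sign, in which case both are and the pair is degenerate. So \eqref{eq:pair} is almost surely non-zero.

Suppose next that $\nu\ge3$. If $q=1$ and $\cI$ contains a two-valued component, let $t$ be its index. Otherwise let $t\in\cI$ be arbitrary. Put $\cI'=\cI\setminus\{t\}$ and fix $s\in\cI'$. We construct $f\in L^2$ that generates a point with the following properties:
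\begin{itemize}
\item[$(1^\circ)$] $N^{st}=0$, and $G$ is block diagonal, with a block $J$ on $\cI'$ and an entry $\mu$ at $t$;
\item[$(2^\circ)$] $J$ has simple eigenvalues, and all its eigenvectors have a non-zero $s$th coordinate;
\item[$(3^\circ)$] $\mu$ is not an eigenvalue of $J$ and lies between its extreme eigenvalues.
\end{itemize}
Let $f_0=\sum c_{ab}P_{ab}$, the sum being over $a<b$ in $\cI'$. By Lemma~\ref{lem:directions}(a), $f_0$ satisfies $(1^\circ)$. Choose the $c_{ab}$ to be non-zero exactly along a path through $\cI'$ that starts at $s$. In the order of this path, $J$ is tridiagonal with non-zero subdiagonal, so $(2^\circ)$ holds. There are three ways to arrange $(3^\circ)$.

If $q\ge2$ or $\cI$ has no two-valued component, let $f_1=\sum\zeta_{ab}/\omega_{ab}$, summed over the same pairs. It generates $N^{st}=0$ and $G=(\nu-2)(I_\nu-E^{tt})$. Adding a suitable multiple of $f_1$ to $f_0$ gives $(3^\circ)$.

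If $z_t$ is two-valued and $\gamma_t\ne0$, we use $f_1=z_t$ in the same way. By Lemma~\ref{lem:directions}(a) and (e), it generates $N^{st}=0$ and a matrix $G$ equal to $-\gamma_t(\kappa+6)E^{tt}$ plus a multiple of $I_\nu$.

If $z_t$ is a sign, all components in $\cI$ are signs. By Lemma~\ref{lem:directions}(e), the diagonal of $G$ is then constant, so $J-\mu I_{\nu-1}$ has zero diagonal and entries $\kappa c_{ab}$ elsewhere. Property $(2^\circ)$ says that $\det(e_s,Je_s,\dots,J^{\nu-2}e_s)\ne0$, and it holds for the path. The condition $\det(J-\mu I_{\nu-1})\ne0$ holds when all $c_{ab}=1$. Both determinants are polynomials in the $c_{ab}$, so some choice satisfies both conditions. Then $(3^\circ)$ holds, because $J-\mu I_{\nu-1}$ is non-singular with zero trace.

At the point generated by $f$, the eigenvalues of $G$ are simple and $e_t$ is an eigenvector. So $\Pi_kE^{tt}=E^{tt}$, and row $t$ of $\Pi_kE^{ss}$ is zero. Furthermore, $\bar h_{1s}\bar h_{\nu s}\ne0$ and $\nu-1\ge k$, whence $\|\Pi_kE^{ss}\|<1$. The matrix $N^*$ generated by $P_{st}$ in Lemma~\ref{lem:directions}(b) therefore satisfies
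\[
\langle L^{st},N^*\rangle=0,\qquad
\langle\Pi_kL^{st},N^*\rangle=\frac{\kappa^2}2\big(\|\Pi_kE^{ss}\|^2-1\big)<0 .
\]
At the point generated by $f+\varepsilon P_{st}$ we have $N^{st}=\varepsilon N^*$, and $\Pi_k$ is continuous in $G$ as long as the eigenvalues are simple. For small $\varepsilon\ne0$, the difference $\Lambda^k_{st}-\Lambda^{\rm J}_{st}$ is thus non-zero and continuous at this point. It is therefore non-zero with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moments}]
There is no degenerate pair, by Lemma~\ref{lem:directions}(f). The entry $\Lambda^k_{st}$ has all moments if $s,t$ lie in different classes, by \eqref{eq:cross}, or in a class of size at most $k$. Let then $s,t\in\cI$ be distinct, write $\nu=|\cI|>k$, and put $d=\nu+k-2$. It suffices to show that $\E|\Lambda^k_{st}|^a<\infty$ if and only if $a<d$.

By Lemma~\ref{lem:directions}(b) and (d), $G_\cI$ is a non-singular normal vector in the space of symmetric matrices. So $G_\cI/\|G_\cI\|$ has a density on the unit sphere that is bounded above and away from zero. Under the uniform distribution on that sphere, the eigenvector matrix with independent random signs is Haar distributed. Let $x,y\in\R^\nu$ be the coordinates of $(e_s+e_t)/\sqrt2$ and $(e_s-e_t)/\sqrt2$ in the eigenbasis. Then the law of $(x,y)$ is comparable to the uniform law on the compact manifold of orthonormal pairs.

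In the eigenbasis, $L^{st}=\kappa(xy'+yx')$ and $E^{st}+E^{ts}=xx'-yy'$. Hence $\|\Pi_kL^{st}\|^2=\kappa^2\Phi$ and $\langle\Pi_kL^{st},E^{st}+E^{ts}\rangle=\kappa\Psi$, where
\[
\Phi=\sum_{|i-j|<k}(x_iy_j+x_jy_i)^2,\qquad
\Psi=\sum_{|i-j|<k}(x_iy_j+x_jy_i)(x_ix_j-y_iy_j).
\]

\medskip\noindent\textbf{Finiteness for} $a<d$. By \eqref{eq:limit} and H\"older's inequality, it suffices to show that $\Phi^{-a/2}$ is integrable near each zero of $\Phi$, for every $a<d$. For $|i-j|<k$,
\begin{equation}\label{eq:monomial}
(x_iy_j)^2\le(x_iy_j+x_jy_i)^2+(x_iy_i)^2+(x_jy_j)^2\le C\Phi .
\end{equation}
Fix a zero of $\Phi$ and indices $i_0,j_0$ with $x_{i_0}y_{j_0}\ne0$ at that zero. By \eqref{eq:monomial}, $|i_0-j_0|\ge k$ and $y_{i_0}=x_{j_0}=0$ there. By symmetry we may assume that $i_0<j_0$. Near the zero, the orthonormality constraints can be solved for $x_{i_0},y_{i_0},y_{j_0}$, so the other variables are local coordinates. Consider the monomials
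\[
\begin{array}{ll}
y_j\quad(i_0<j<i_0+k),&x_i\quad(j_0-k<i\le j_0),\\[2pt]
x_iy_i\quad(i<i_0\text{ or }i>j_0),\qquad&x_iy_{i+k-1}\quad(i_0<i\le j_0-k).
\end{array}
\]
There are $(k-1)+k+(\nu-j_0+i_0-1)+(j_0-k-i_0)=d$ of them, say $m_1,\dots,m_d$, and no coordinate occurs twice. By \eqref{eq:monomial}, each $|m_l|$ is at most $C\Phi^{1/2}$ near the zero. Thus $\Phi^{-a/2}\le C\prod_l|m_l|^{-a/d}$, which is locally integrable for $a<d$.

\medskip\noindent\textbf{Divergence for} $a\ge d$. The support condition implies $\omega_{st}>0$. By Lemma~\ref{lem:directions}(c) and (d), the function $f=\zeta_{st}-\omega_{st}(\chi_s+\chi_t)$ generates $G_\cI=0$, $D=0$ and $N^{st}=\omega_{st}(E^{st}+E^{ts})$. Regressing on $\GG f$, we can write
\[
\Lambda^k_{st}=Y+c\,\varepsilon\,\Psi/\Phi ,
\]
where $c\ne0$ is a constant and $\varepsilon$ is standard normal and independent of $(Y,G_\cI)$. By the symmetry of $\varepsilon$, $\E|\Lambda^k_{st}|^a\ge\frac12\E|c\varepsilon|^a\,\E|\Psi/\Phi|^a$.

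In a $\delta$-neighborhood of $(x,y)=(e_1,e_\nu)$, use the coordinates $x_2,\dots,x_\nu$ and $y_2,\dots,y_{\nu-1}$. Let $w=(x_2,\dots,x_\nu,y_2,\dots,y_k)\in\R^d$. Orthogonality gives $y_1=-x_\nu+O(\delta\|w\|)$. Every product $x_iy_j$ with $|i-j|<k$ has $i\ge2$ or $j\le k$, and is therefore $O(\|w\|)$. The factor $x_ix_j-y_iy_j$ is $O(\delta)$ unless $i=j\in\{1,\nu\}$. Consequently,
\[
\Phi\le C\|w\|^2,\qquad\Psi=2y_1-2x_\nu+O(\delta\|w\|)=-4x_\nu+O(\delta\|w\|).
\]
For small $\delta$, we have $|\Psi/\Phi|\ge C^{-1}\|w\|^{-1}$ on the cone $|x_\nu|\ge\|w\|/2$. The integral of $\|w\|^{-a}$ over this cone diverges at the origin when $a\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twopass}]
Signed permutations of the rows of $\hat\Gamma_1,\hat\Gamma_2$ affect only the signs and the order of the rows of $\hat\Gamma^*$. By Theorem~\ref{th:limit}(i), we may thus assume that $\hat A_1=\hat\Gamma_1\Omega_1$ and $\hat A_2=\hat\Gamma_2\Omega_2$ are within $O_p(n^{-1/2})$ of positive multiples of the identity. Put $\hat c^2=q^{-1}\tr(\hat A_2'\hat A_2)$. Apart from its location,
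\[
X^*=(\hat c\hat A_1)Z(\hat A_2/\hat c)'.
\]
The reduction \eqref{eq:R}--\eqref{eq:reduction} is algebraic, so it applies to these random mixing matrices. It gives $\hat c\,\hat\Gamma^*\Omega_1=\hat W'\hat S^{-1/2}$. Now $\hat W$ is a joint diagonalizer of the $\hat C(h_ih_i')$ with $h_i=\hat U'e_i$, and $\hat S$ is defined with $\hat Q=\hat A_2'\hat A_2/\hat c^2$.

The matrix $\hat Q-I_q$ is $O_p(n^{-1/2})$ and has trace zero. Hence $\En[\tilde Z(\hat Q-I_q)\tilde Z']=O_p(n^{-1})$, and
\[
\hat S=q^{-1}\En[\tilde Z\tilde Z']+O_p(n^{-1}).
\]
Also $\hat T=I_q+O_p(n^{-1/2})$ and $\hat U\to_{\mathbb P}I_p$. The Taylor expansion in Lemma~\ref{lem:linear} needs only these rates, and the terms coming from $\hat T-I_q$ cancel in \eqref{eq:eta}. So $\hat N^{st}$ has the same expansion as under identity mixing.

Finally, $h_i\to_{\mathbb P}e_i$ gives $\hat\Pi L^{st}\to_{\mathbb P}L^{st}$. The derivation of \eqref{eq:expansion} therefore applies, and it yields the same expansion as for $\hat\Gamma^{\rm J}_Z$.
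\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson(1963)]{anderson1963}
Anderson, T.~W. (1963). Asymptotic theory for principal component analysis. \emph{Annals of Mathematical Statistics} 34, 122--148.

\bibitem[Cardoso(1989)]{cardoso1989}
Cardoso, J.-F. (1989). Source separation using higher order moments. In \emph{Proceedings of ICASSP 1989}, 2109--2112.

\bibitem[Cardoso(1994)]{cardoso1994}
Cardoso, J.-F. (1994). Perturbation of joint diagonalizers. Technical report, T\'el\'ecom Paris.

\bibitem[Cardoso(1999)]{cardoso1999}
Cardoso, J.-F. (1999). High-order contrasts for independent component analysis. \emph{Neural Computation} 11, 157--192.

\bibitem[Cardoso and Souloumiac(1993)]{cardoso1993}
Cardoso, J.-F. and A.~Souloumiac (1993). Blind beamforming for non-Gaussian signals. \emph{IEE Proceedings F} 140, 362--370.

\bibitem[Eaton and Tyler(1991)]{eaton1991}
Eaton, M.~L. and D.~E. Tyler (1991). On Wielandt's inequality and its application to the asymptotic distribution of the eigenvalues of a random symmetric matrix. \emph{Annals of Statistics} 19, 260--271.

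\bibitem[Esseen(1968)]{esseen1968}
Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete} 9, 290--308.

\bibitem[Kuleshov et~al.(2015)]{kuleshov2015}
Kuleshov, V., A.~T. Chaganty and P.~Liang (2015). Tensor factorization via matrix factorization. In \emph{Proceedings of AISTATS 2015}. arXiv:1501.07320.

\bibitem[Miettinen et~al.(2013)]{miettinen2013}
Miettinen, J., K.~Nordhausen, H.~Oja and S.~Taskinen (2013). Fast equivariant JADE. In \emph{Proceedings of ICASSP 2013}, 6153--6157.

\bibitem[Miettinen et~al.(2015)]{miettinen2015}
Miettinen, J., S.~Taskinen, K.~Nordhausen and H.~Oja (2015). Fourth moments and independent component analysis. \emph{Statistical Science} 30, 372--390.

\bibitem[Virta et~al.(2017)]{virta2017}
Virta, J., B.~Li, K.~Nordhausen and H.~Oja (2017). Independent component analysis for tensor-valued data. \emph{Journal of Multivariate Analysis} 162, 172--192.

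\bibitem[Virta et~al.(2018)]{virta2018}
Virta, J., B.~Li, K.~Nordhausen and H.~Oja (2018). JADE for tensor-valued observations. \emph{Journal of Computational and Graphical Statistics} 27, 628--637.

\bibitem[Virta et~al.(2021)]{virta2021}
Virta, J., N.~Lietz\'en, P.~Ilmonen and K.~Nordhausen (2021). Fast tensorial JADE. \emph{Scandinavian Journal of Statistics} 48, 164--187. arXiv:1808.00791.

\end{thebibliography}

\end{document}
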